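# A short proof that automorphism groups of one-ended hyperbolic groups are acylindrically hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois proved that the automorphism group of a one-ended hyperbolic group $G$ is acylindrically hyperbolic. We give a short new proof. If $\mathrm{Out}(G)$ is infinite, then $G$ splits over a two-ended subgroup, and any such splitting cuts $\partial G$ into two connected halves. From the automorphic images of these halves we build by hand a hyperbolic graph on which an inner automorphism is loxodromic and WPD. No JSJ decomposition is used, and neither surface groups nor torsion need separate treatment.

## 1. Introduction

**Theorem A** (Genevois [Ge]). *If $G$ is a one-ended hyperbolic group, then $\mathrm{Aut}(G)$ is acylindrically hyperbolic.*

### Previous proofs

I know of two.

Genevois [Ge] lets $\mathrm{Aut}(G)$ act on Bowditch's canonical JSJ tree [Bo1], whose construction relies on the local connectedness of $\partial G$. When $\mathrm{Out}(G)$ is infinite, this tree is non-trivial by the splitting theorem quoted below. He finds a WPD element by combining the small cancellation theorem of Dahmani–Guirardel–Osin, Whitehead's work on free groups, a limiting action on a real tree, and a relative version of the Rips machine. Virtual surface groups require a second argument. It uses the identification of $\mathrm{Aut}(\pi_1S)$ with a mapping class group, the hyperbolicity of the curve graph and the acylindricity of the action on it, Kra's theorem on point-pushing maps, and a passage to finite-index subgroups.

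Genevois and Horbez [GH] extend the theorem to infinitely-ended and relatively hyperbolic groups. In the one-ended case they also start from a JSJ splitting. They apply to it a criterion derived from the theory of projection complexes [BBF, BBFS].

### What is new

The contribution of this note is a direct and elementary proof of the following statement, starting from an arbitrary splitting.

**Theorem B.** *Let $G$ be a one-ended hyperbolic group that splits non-trivially over a two-ended subgroup. Then $\mathrm{Aut}(G)$ acts on a connected hyperbolic graph so that some inner automorphism is loxodromic and WPD.*

Recall that an element $w$ of a group $A$ acting on a connected graph is *WPD* if, for every vertex $m$ and every $r\in\mathbb N$, there is $n\geq1$ such that only finitely many $\alpha\in A$ move both $m$ and $w^nm$ by at most $r$.

The proof of Theorem B uses only textbook facts about trees and $\partial G$. It uses none of the tools listed above. To deduce Theorem A we need two published results, both of which are also used in [Ge].

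* **Osin's criterion** [Os, Theorem 1.2]. A group that is not virtually cyclic, and acts on a hyperbolic space with a loxodromic WPD element, is acylindrically hyperbolic.
* **The splitting theorem** (Paulin [Pa], Bestvina–Feighn [BF, Corollary 1.3]; see also [Le, Theorem 1.4]). A hyperbolic group with infinite outer automorphism group splits non-trivially over a virtually cyclic subgroup.

*Proof of Theorem A.* The centre of $G$ is finite, so $\mathrm{Inn}(G)$ is a non-elementary hyperbolic group. If $\mathrm{Out}(G)$ is finite, then $\mathrm{Aut}(G)$ is also a non-elementary hyperbolic group, and we are done. Otherwise $G$ splits over a virtually cyclic subgroup, which is infinite because $G$ is one-ended. Apply Theorem B and Osin's criterion. ∎

### Sources of ideas

The decomposition of $\partial G$ along a splitting is standard (see [Bo1]), and we prove what we need. Lemma 2 is an analogue of the sparseness of simple geodesics on a surface [BS]. Its conclusion is a form of the strong separation of Behrstock and Charney [BC]. Building a hyperbolic space from pairs of disjoint closed sets goes back to Bowditch [Bo2], and Sun [Su] used it to prove acylindrical hyperbolicity. Our graph is modelled on contact graphs [Ha] and projection complexes [BBF], and it is hyperbolic by a bottleneck argument as in [Ma]. No result from the papers cited in this paragraph is used.

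### Standard facts

From now on $G$ is as in Theorem B, $S$ is a finite symmetric generating set, and $X=\partial G$. The space $\overline G=G\cup X$ is compact and metrisable. Since $G$ is one-ended, $X$ is connected and has no isolated points. The group $\mathrm{Aut}(G)$ acts on $X$ by homeomorphisms, with $\alpha(gx)=\alpha(g)\alpha(x)$, and conjugation by $g$ acts on $X$ as $g$ does. We use the following facts [Gr, §8], [KB].

* **(F1)** An element $g$ of infinite order fixes exactly two points $g^\pm\in X$, and $g^{\pm n}\to g^\pm$ uniformly on compact subsets of $\overline G\setminus\{g^\mp\}$. The group $\langle g\rangle$ acts cocompactly on $\overline G\setminus\{g^+,g^-\}$ and has finite index in the stabiliser of $g^+$.
* **(F2)** If $g_n\to\xi\in X$ and $x,y\in X$ are distinct, then along a subsequence $g_nx\to\xi$ or $g_ny\to\xi$.
* **(F3)** The pairs $(g^-,g^+)$ are dense in $X^2$.
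* **(F4)** For every non-empty open set $O\subset X^2$, the open set $G\cdot O$ is dense in $X^2$.

The last fact follows from (F1) and (F3). Indeed, given non-empty open sets $U\times V$ and $U'\times V'$, take $g$ with $g^-\in U$ and $g^+\in V'$. Then $g^n(U\times V)$ meets $U'\times V'$ for large $n$.

## 2. Walls in the boundary

Let $T$ be the Bass–Serre tree of a non-trivial one-edge splitting of $G$ over a two-ended subgroup, and fix a vertex $o$. For an oriented edge $e$, let $\bar e$ be its reverse and let $T_e$ be the half-tree into which it points. Let $\partial e\subset X$ be the limit set of the stabiliser $G_e$. Thus $\partial e=\{c^+,c^-\}$ for any $c\in G_e$ of infinite order. Put
$$D_e=\{g\in G: go\in T_e\},\qquad H_e=\overline{D_e}\cap X .$$
Clearly $gH_e=H_{ge}$ and $H_e\cup H_{\bar e}=X$. Also, $T_e\subset T_f$ implies $H_e\subset H_f$.

**Lemma 1.**

1. *$H_e\cap H_{\bar e}=\partial e$, and $H_e\neq\partial e$.*
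2. *$H_e$ is connected.*
3. *For distinct $x,y\in X$, only finitely many edges $e$ pointing away from $o$ satisfy $x,y\in H_e$.*

*Proof.* Throughout, $c$ denotes an infinite-order element of $G_e$.

(1) Since $G$ is finitely generated and fixes no vertex, some element is hyperbolic on $T$ [Se, §I.6]. There is one orbit of unoriented edges, so some hyperbolic element $g$ translates along $e$ in the direction of $e$. Then $g^n\in D_e$ for large $n$, so $g^+\in H_e$. No non-trivial power of $g$ fixes $e$, so $g^+\notin\partial e$ by (F1).

The sets $H_e$ and $H_{\bar e}$ are thus non-empty, and so are $D_e$ and $D_{\bar e}$. The latter are $c$-invariant, so $\partial e\subset H_e\cap H_{\bar e}$.

Conversely, let $x\in X$ be the limit both of $g_n\in D_e$ and of $g_n'\in D_{\bar e}$. A geodesic from $g_n$ to $g_n'$ in the Cayley graph has consecutive vertices $k_n\in D_e$ and $k_ns_n\in D_{\bar e}$, and $k_n\to x$ by hyperbolicity. The edge $k_n^{-1}e$ lies in the finite tree $\bigcup_{s\in S}[o,so]$. So the $k_n$ lie in finitely many cosets $G_ek$, and hence within bounded distance of $G_e$. Therefore $x\in\partial e$.

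(2) By (1), a clopen subset of $H_e$ that misses $\partial e$ is clopen in $X$, and is therefore empty. So $H_e$ has at most two components, and each contains $c^+$ or $c^-$. In particular, each is $c$-invariant. By (F1), the component of a point of $H_e\setminus\partial e$ then contains both $c^+$ and $c^-$, so it is the only component.

(3) Otherwise there are infinitely many distinct such edges of the form $g_n^{-1}e$, with $e$ fixed. This means that $g_n\in D_{\bar e}$ and $g_nx,g_ny\in H_e$. Multiplying the $g_n$ on the left by powers of $c$, we may assume by (F1) that they lie in a compact subset of $\overline G\setminus\partial e$. A subsequence then converges to some $\xi\in H_{\bar e}\setminus\partial e$. By (F2) we also have $\xi\in H_e$, contradicting (1). ∎

A *half-space* is a set $H=\alpha H_e$, where $\alpha\in\mathrm{Aut}(G)$ and $e$ is an oriented edge. Let $H^*$ be the closure of $X\setminus H$. By Lemma 1(1) and (F1), $H^*=\alpha H_{\bar e}$. We call $m=\{H,H^*\}$ a *wall*, with *sides* $H$ and $H^*$. The two points of $\partial m=H\cap H^*$ are its *endpoints*. The group $\mathrm{Aut}(G)$ permutes the walls, and the following hold.

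* **(W1)** A half-space $H$ is closed and connected, with non-empty interior $X\setminus H^*$. A connected set meeting both sides of a wall contains one of its endpoints.
* **(W2)** If $H$ and $K$ are sides of walls in the same $G$-orbit, then $H\subset K$, $K\subset H$, $H\subset K^*$ or $H^*\subset K$.
* **(W3)** Every non-empty open set $U\subset X$ contains a half-space.

Property (W1) follows from Lemma 1. Property (W2) is the corresponding fact for half-trees, since $g\alpha H_e=\alpha H_{\alpha^{-1}(g)e}$. For (W3), take a half-space $H$ and an element $g$ with $g^-\notin H$ and $g^+\in U$. Then $g^nH\subset U$ for large $n$.

For a surface group split along a simple closed curve, the walls correspond to the lifts to $\mathbb H^2$ of all simple closed geodesics of that topological type. This is a useful picture for what follows.

**Lemma 2.** *There are disjoint half-spaces $P_0,Q_0$ such that no wall has an endpoint in each.*

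*Proof.* Fix a wall $\{H,H^*\}$ with endpoints $p,q$. Choose pairwise disjoint half-spaces $I_1,I_2\subset\operatorname{int}H$ and $J_1,J_2\subset\operatorname{int}H^*$. By (F4) and (W3) there are disjoint half-spaces $P_0,Q_0$ with
$$P_0\times Q_0\subset\bigcap_{i,j}G\cdot(\operatorname{int}I_i\times\operatorname{int}J_j).$$
Suppose some wall has an endpoint in each of $P_0,Q_0$. Then it has four $G$-translates $m_{ij}$, where $m_{ij}$ has one endpoint in $I_i$ and the other in $J_j$.

Each side of $m_{ij}$ is connected and meets both $H$ and $H^*$, so it contains $p$ or $q$. Neither $p$ nor $q$ is an endpoint of $m_{ij}$. Hence one side $K_{ij}$ contains $p$ but not $q$, and $K_{ij}^*$ contains $q$ but not $p$. By (W2), the four sets $K_{ij}$ are totally ordered by inclusion. Renumber so that $K_{11}$ is the smallest. By the symmetry between $I$ and $J$, we may assume that
$$K_{11}\subset K_{12}\subset K_{21}.$$
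Now $J_1$ contains an endpoint of $m_{11}$, which lies in $K_{12}$. It also contains an endpoint of $m_{21}$, which lies in $K_{21}^*\subset K_{12}^*$. By (W1), $J_1$ contains an endpoint of $m_{12}$. But these endpoints lie in $I_1$ and $J_2$, a contradiction. ∎

## 3. A finiteness property

**Lemma 3.** *For every non-empty open set $O\subset X^2$ there is a finite generating set $B$ of $G$, containing $1$, such that $\bigcap_{b\in B}bO\neq\emptyset$.*

*Proof.* For each $s\in S$, the set $\{(x,y):sy\neq x\}$ is open and dense in $X^2$. So by (F3) there is $g$ with $(g^-,g^+)\in O$ and $sg^+\neq g^-$ for all $s\in S$. By (F1), the images of the point $(g^-,sg^+)$ under $g^n$ and under $g^{-n}s^{-1}$ both converge to $(g^-,g^+)$. Hence, for large $n$, we have $O\cap tO\neq\emptyset$ for every $t$ in the finite generating set
$$R=\{g\}\cup\{g^nsg^n:s\in S\}.$$
By (F4), some point of $O$ lies in $G\cdot(O\cap tO)$ for all $t\in R$. Say that it lies in $b_tO\cap b_ttO$. Take $B=\{1\}\cup\{b_t,\ b_tt:t\in R\}$. ∎

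Starting from $O_0=\operatorname{int}P_0\times\operatorname{int}Q_0$, apply Lemma 3 three times. This gives finite generating sets $B_1,B_2,B_3$ containing $1$, and non-empty open sets $O_i=\bigcap_{b\in B_i}bO_{i-1}$. Fix half-spaces $P,Q$ with $P\times Q\subset O_3$. Then
$$P\subset bP_0\quad\text{and}\quad Q\subset bQ_0\qquad\text{for all } b\in B_3B_2B_1. \tag{1}$$
In particular, $P\subset P_0$ and $Q\subset Q_0$.

The next statement is the heart of the proof.

**Proposition 4.** *Let $x\neq x'$ and $y\neq y'$ be points of $X$. Only finitely many $\alpha\in\mathrm{Aut}(G)$ satisfy $x,x'\in\alpha P$ and $y,y'\in\alpha Q$.*

*Proof.* Since $P\cap Q=\emptyset$, we may assume that the four points are distinct. By Lemma 1(3), there is a finite subtree $F\ni o$ such that, for every edge $e$ outside $F$ and pointing towards $F$, the set $H_e$ contains at least three of the four points.

*Step 1: sinks.* Let $(P',Q')$ be the image of $(P_0,Q_0)$ under an automorphism. *Mark* an oriented edge $e$ of $T$ if $H_e$ meets both $P'$ and $Q'$. The edges $e$ and $\bar e$ are never both marked. Otherwise, by (W1), the wall $\{H_e,H_{\bar e}\}$ would have an endpoint in each of $P'$ and $Q'$, contrary to Lemma 2. Call a vertex a *sink* for $(P',Q')$ if no marked edge leaves it. If $v$ is a sink for $(P',Q')$ and $g\in G$, then $gv$ is a sink for $(gP',gQ')$.

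Suppose that $x,x'\in P'$ and $y,y'\in Q'$. Then every edge outside $F$ pointing towards $F$ is marked, so *every sink lies in $F$*. Moreover, *a sink exists*: a path that starts at $o$ and follows marked edges can neither backtrack nor leave $F$, so it must stop.

*Step 2: counting.* Let $\alpha$ be as in the statement, and let $v$ be a sink for $(\alpha P_0,\alpha Q_0)$. For $b\in B_3B_2B_1$, the vertex $\alpha(b)v$ is a sink for $(\alpha(bP_0),\alpha(bQ_0))$. By (1) and Step 1,
$$\alpha(B_3)\,\alpha(B_2)\,\alpha(B_1)\,v\subset F. \tag{2}$$
We now use three times that $\alpha(B_i)$ generates $G$ and contains $1$.

Since $G$ does not fix $v$, some $g_1\in\alpha(B_1)$ moves $v$. Let $e$ be an edge of $[v,g_1v]$. By (2), every element of $\alpha(B_3)\alpha(B_2)$ sends $e$ into $F$.

Since $G$ does not preserve the pair $\partial e$, by (F1), some $g_2\in\alpha(B_2)$ does not preserve it. Put $e'=g_2e$. The two-ended groups $G_e$ and $G_{e'}$ have different limit sets, so $G_e\cap G_{e'}$ is finite. Both $e$ and $e'$ lie in $F$, and every element of $\alpha(B_3)$ sends both into $F$.

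Thus $\alpha(B_3)$ is contained in the set
$$\{g\in G:\ gf,gf'\subset F\text{ for some edges } f,f'\text{ of }F\text{ with }G_f\cap G_{f'}\text{ finite}\}.$$
This set is finite and does not depend on $\alpha$. Since $B_3$ generates $G$, there are only finitely many possibilities for $\alpha$. ∎

## 4. The graph of walls

For half-spaces $H,K$, write $H\prec K$ if there is $\alpha\in\mathrm{Aut}(G)$ such that one of $\alpha P,\alpha Q$ contains $H$ and the other contains $K^*$. The following properties are immediate from the definition and Lemma 2.

* If $H\prec K$, then $H\cap K^*=\emptyset$, so $H\subset\operatorname{int}K$. Moreover $K^*\prec H^*$, and no wall has an endpoint in each of $H$ and $K^*$.
* If $H'\subset H\prec K\subset K'$, then $H'\prec K'$. In particular, $\prec$ is transitive.

Let $Y$ be the graph whose vertices are the walls, where two distinct walls are adjacent *unless* they have sides $H$ and $K$, respectively, with $H\prec M\prec K$ for some half-space $M$. This condition is symmetric in the two walls. The group $\mathrm{Aut}(G)$ acts on $Y$. Write $d$ for the graph metric.

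**Lemma 5.** *Any two walls $m,m'$ are joined by a path $\sigma$ in $Y$ each of whose vertices is within distance $1$ of every path from $m$ to $m'$. Consequently $Y$ is connected and hyperbolic.*

*Proof.* We may assume that $m,m'$ are distinct and not adjacent, so they have sides $H\prec K$. Consider chains
$$H=M_0\prec M_1\prec\dots\prec M_n=K,$$
and let $\alpha_i$ be an automorphism witnessing $M_{i-1}\prec M_i$. One of $\alpha_iP,\alpha_iQ$ contains $\partial m$ and the other contains $\partial m'$. The one containing $\partial m$ contains $M_{i-1}$ but not $M_i$, so the $\alpha_i$ are distinct. By Proposition 4, $n$ is bounded. Take a longest chain, and put $m_i=\{M_i,M_i^*\}$.

The only disjoint pair consisting of a side of $m_{i-1}$ and a side of $m_i$ is $(M_{i-1},M_i^*)$. So if these two walls were not adjacent, we would have $M_{i-1}\prec M\prec M_i$ for some $M$, giving a longer chain. Hence $\sigma=(m_0,\dots,m_n)$ is a path.

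Fix $0<i<n$. Call a wall *left* if it has a side $L\prec M_i$, and *right* if it has a side $L'\prec M_i^*$. No wall is both, because its endpoints cannot lie in the interiors of both $M_i$ and $M_i^*$. A left wall is never adjacent to a right wall, because $L\prec M_i\prec L'^*$. Now $m$ is left and $m'$ is right, so every path from $m$ to $m'$ contains a wall that is neither. By the definition of $Y$, that wall is equal or adjacent to $m_i$. This proves the first assertion.

Finally, let $\gamma$ be a geodesic from $m$ to $m'$, and let $\ell$ be a vertex of $\gamma$. Each vertex of $\sigma$ is within $1$ of $\gamma[m,\ell]$ or of $\gamma[\ell,m']$. So $\sigma$ has two equal or consecutive vertices that are within $1$ of vertices $\ell'\in\gamma[m,\ell]$ and $\ell''\in\gamma[\ell,m']$ respectively. Then $d(\ell',\ell'')\leq3$, so $\ell$ is within $1$ of $\ell'$ or $\ell''$, and hence within $2$ of $\sigma$. Therefore $\ell$ is within $3$ of every path from $m$ to $m'$. In particular, geodesic triangles in $Y$ are $4$-slim. ∎

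## 5. Proof of Theorem B

By (F3), choose $w\in G$ with $w^-\in\operatorname{int}P$ and $w^+\in\operatorname{int}Q$. Replacing $w$ by a power, we may assume that $wP^*\subset Q$. We also write $w$ for the corresponding inner automorphism. The half-spaces $W_n=w^nP$ satisfy
$$W_{n+1}^*\subset w^nQ,\qquad\text{and hence}\qquad W_n\prec W_{n+1}\qquad(n\in\mathbb Z).$$

Let $m$ be a wall. It has an endpoint other than $w^+$, and this lies in $W_n$ for all large $n$. It also has an endpoint other than $w^-$. For all very negative $n$ this lies in $W_{n+1}^*$, and then $\partial m$ misses $W_n$. So we may define the *height*
$$h(m)=\min\{n\in\mathbb Z:\partial m\cap W_n\neq\emptyset\}.$$
Clearly $h(wm)=h(m)+1$. Since no wall has an endpoint in each of $W_n$ and $W_{n+1}^*$,
$$\partial m\ \text{ misses both }\ W_{h(m)-1}\ \text{ and }\ W_{h(m)+1}^*. \tag{3}$$

**The element $w$ is loxodromic.** By (3) and (W1), every wall $m$ has a side containing $W_{h(m)-1}$. It also has a side containing $W^*_{h(m)+1}$, and the opposite side is then contained in $W_{h(m)+1}$. So if $h(m)=k$ and $h(m')\geq k+4$, there are sides $H$ of $m$ and $K$ of $m'$ with
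$$H\subset W_{k+1}\prec W_{k+2}\prec W_{k+3}\subset K,$$
and $m,m'$ are not adjacent. It follows that
$$|h(m)-h(m')|\leq3\,d(m,m') \tag{4}$$
for all walls $m,m'$. In particular, $d(m,w^nm)\geq|n|/3$.

**The element $w$ is WPD.** Fix a wall $m$ and $r\in\mathbb N$. Put $n=6r+3$, $m'=w^nm$ and $j=h(m)+3r+1$. Suppose that $\alpha\in\mathrm{Aut}(G)$ moves both $m$ and $m'$ by at most $r$. By (4),
$$h(\alpha m)\leq j-1\qquad\text{and}\qquad h(\alpha m')\geq j+2.$$
By (3),
$$\alpha(\partial m)\subset W_j=w^jP\qquad\text{and}\qquad\alpha(\partial m')\subset W_{j+1}^*\subset w^jQ.$$
So the automorphism $\beta=\alpha^{-1}w^j$ satisfies $\partial m\subset\beta P$ and $\partial m'\subset\beta Q$. By Proposition 4 there are only finitely many such $\beta$, and hence only finitely many such $\alpha$.

Together with Lemma 5, this proves Theorem B. ∎
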